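\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\Ecl}{E_{\mathrm{sq}}^{\mathrm{cl}}}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\1}{\mathbf 1}

\title{Squashed entanglement is smaller than\\ the conditional entanglement of mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
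We prove that squashed entanglement is strictly smaller than the conditional
entanglement of mutual information on every entangled state of full rank, in
all finite dimensions. The proof has two parts. First, for every such state,
each additional dimension of the conditioning system strictly lowers the
optimal conditional mutual information, so no finite-dimensional extension is
optimal. Second, the two measures agree on a state exactly when a classical
extension is optimal for squashed entanglement.

We also show that the ratio of the two measures is unbounded on two qubits and
that the conditional entanglement of mutual information is not monogamous.
\end{abstract}

\section{Introduction}

Let $\rho$ be a state of a finite-dimensional bipartite system $AB$. The
\emph{squashed entanglement} of Christandl and Winter~\cite{CW04} and the
\emph{conditional entanglement of mutual information} of Yang, Horodecki and
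Wang~\cite{YHW08} are
\[
 \Esq(\rho)=\tfrac12\inf I(A;B|E),\qquad
 E_I(\rho)=\tfrac12\inf\bigl[I(AA';BB')-I(A';B')\bigr].
\]
The infima run over all extensions of $\rho$ to $ABE$ and to $AA'BB'$,
respectively. Both quantities are additive, convex entanglement monotones, and
$\Esq\le E_I$~\cite{CW04,YHW08}. Both vanish only on separable
states~\cite{BCY11}. To our knowledge, it has been open since~\cite{YHW08}
whether they are the same measure, and whether $E_I$ shares the monogamy of
$\Esq$~\cite{KW04}. A separation needs a lower bound on $E_I$ that holds for
auxiliary systems of every dimension and fails for $\Esq$.

A related question, going back to~\cite{CW04}, is whether a finite-dimensional
system $E$ attains the first infimum. Ahmed and Smith~\cite{AS26} recently gave
a counterexample, using a logarithmic singularity of the entropy. Wolff,
Christandl, Durhuus, Hirche and Winter~\cite{WCDHW26} connect this
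nonattainment with a binary quantum information bottleneck problem. These
results concern special states. We determine what happens for a general state
of full rank and use the answer to separate the two measures.

\paragraph{Contribution.}
Write $\Esq^{(m)}$ for the first infimum restricted to $\dim E\le m$, and $\Ecl$
for its restriction to classical $E$, which goes back to Tucci~\cite{Tuc02}.
Our main result (Theorem~\ref{thm:main}) is
\[
 \Esq(\rho)<E_I(\rho)\qquad\text{for every entangled }\rho\succ0.
\]
It follows from the first two statements below.

\begin{enumerate}[leftmargin=2em]
\item \emph{Strict decrease at every dimension} (Theorem~\ref{thm:strict}).
For every entangled $\rho\succ0$ and every $m\ge1$,
\[
 \Esq^{(m+1)}(\rho)<\Esq^{(m)}(\rho).
\]
Hence a state of full rank has an optimal finite-dimensional extension if and
only if it is separable. The behaviour found in~\cite{AS26} thus occurs for
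almost every entangled state.

\item \emph{Equality criterion} (Theorem~\ref{thm:criterion}).
For a state of any rank, $E_I=\Esq$ if and only if $\Ecl=\Esq$.

\item \emph{Unbounded ratio and failure of monogamy} (Theorem~\ref{thm:ratio}).
There are explicit two-qubit states $\rho_k$ with $\Esq(\rho_k)=O(1/k)$ and
$E_I(\rho_k)=\Theta((\ln k)/k)$. They violate the monogamy inequality for $E_I$
by an unbounded factor.
\end{enumerate}

Our starting point is the proof by Akhiiarov, Boyvalenkov, Cherkashin and
Raigorodskii~\cite[Theorem~5.1]{ABCR26} that their rank hierarchy of coding
bounds is strict. They take an optimizer at a finite level, open one new
spectral direction for an entropy gain of order $t\ln(1/t)$, and restore the
constraint at cost $O(t)$. They credit this gain to Gay, Jeronimo and Liu; in
quantum Shannon theory it was exploited by Siddhu~\cite{Sid21} and
in~\cite{AS26}.

In our problem four entropies compete, and the logarithmic gain can vanish. We
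show that it vanishes only if certain support projections commute. We then
exclude this case by a Lagrange multiplier and a determinant identity. That
step uses the description of commuting operators by Bravyi and
Vyalyi~\cite{BV05} and the convexity argument of Kempf and Ness~\cite{KN79}.
The equality criterion uses repeated application of a recovery map, as in the
work of Li and Winter~\cite{LW18}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and quotes the results we use.
Section~\ref{sec:main} states the theorems and deduces the separation.
Section~\ref{sec:strict} proves the strict decrease, and
Section~\ref{sec:criterion} proves the equality criterion.
Section~\ref{sec:ratio} treats the two-qubit family.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Extensions and entropies}

All Hilbert spaces are finite-dimensional and all logarithms are natural.
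Identity factors in tensor products are omitted. For $\omega\succeq0$ of any
trace, $\ln\omega$ is taken to be zero on $\ker\omega$, and
$S(\omega)=-\Tr\omega\ln\omega$. Subscripts denote marginals; for a vector
$\psi$ we write $\psi_X$ for the marginal of $\psi\psi^*$ on $X$. We use strong
subadditivity, data processing and Pinsker's inequality without comment.

For $\omega\succeq0$ on $ABE$, put
\[
 \I(\omega)=I(A;B|E)_\omega
 =S(\omega_{AE})+S(\omega_{BE})-S(\omega_E)-S(\omega).
\]
This quantity is additive over orthogonal direct sums in $E$. Complementary
marginals of a vector $\psi$ on $ABEF$ have the same nonzero spectrum, so
\begin{equation}\label{eq:dual}
 \I(\psi):=\I(\psi_{ABE})=\I(\psi_{ABF}).
\end{equation}

The infimum defining $\Esq^{(m)}$ is attained by compactness, and
$\Esq=\inf_m\Esq^{(m)}$. The classical version is
\[
 \Ecl(\rho)=\tfrac12\min\Bigl\{\sum_xp_xI(A;B)_{\rho_x}:\ \sum_xp_x\rho_x=\rho\Bigr\}.
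\]
By Carath\'eodory's theorem and compactness, a finite ensemble attains this
minimum. Therefore
\begin{equation}\label{eq:finite}
 \Esq^{(m)}(\rho)\le\Ecl(\rho)\qquad\text{for some finite }m.
\end{equation}
The chain rule gives
\begin{equation}\label{eq:chain}
 I(AA';BB')-I(A';B')=I(A';B|B')+I(A;BB'|A').
\end{equation}
The last term is at least $I(A;B|A')\ge2\Esq(\rho)$. Taking $A'$ and $B'$ to be
two copies of a classical label $X$ turns the left side into $I(A;B|X)$. Thus
\begin{equation}\label{eq:order}
 \Esq\le E_I\le\Ecl.
\end{equation}

\subsection{Recovery, separability and continuity}

\begin{theorem}[Recovery~\cite{FR15}]\label{thm:FR}
For every state $\omega$ on $XYZ$ there is a channel $\mathcal R$ from $Z$ to
$YZ$ with $\|\mathcal R(\omega_{XZ})-\omega\|_1\le2\sqrt{I(X;Y|Z)}$.
\end{theorem}

\begin{theorem}[Distance to separable states~\cite{LW18}]\label{thm:LW}
There is an absolute constant $C$ such that, for every state $\omega$ on $XYZ$,
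some separable state $\sigma$ on $XY$ satisfies
\[
 \|\omega_{XY}-\sigma\|_1\le C\,(\dim X)\,I(X;Y|Z)^{1/4}.
\]
\end{theorem}

The case $I(X;Y|Z)=0$ is due to Hayden, Jozsa, Petz and Winter~\cite{HJPW04}.

\begin{lemma}[Continuity~\cite{AF04}]\label{lem:AF}
If two states on $XY$ satisfy $\|\omega-\sigma\|_1\le\eta\le1/2$, then
\[
 |S(X|Y)_\omega-S(X|Y)_\sigma|\le4\eta\ln\dim X+2h(\eta),
\]
where $h$ is the binary entropy.
\end{lemma}

None of these three bounds depends on $\dim Y$ or $\dim Z$.

\section{The separation theorem}
\label{sec:main}

\begin{theorem}[Separation]\label{thm:main}
Every entangled state $\rho\succ0$ satisfies $\Esq(\rho)<E_I(\rho)$.
\end{theorem}

This covers, for example, every mixed entangled two-qubit Werner state. The two
ingredients are as follows.

\begin{theorem}[Strict decrease]\label{thm:strict}
Let $\rho\succ0$ and $m\ge1$. If $\Esq^{(m)}(\rho)>0$, then
$\Esq^{(m+1)}(\rho)<\Esq^{(m)}(\rho)$.
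\end{theorem}

\begin{theorem}[Equality criterion]\label{thm:criterion}
For every state $\rho$, the equality $E_I(\rho)=\Esq(\rho)$ holds if and only if
$\Ecl(\rho)=\Esq(\rho)$.
\end{theorem}

\begin{corollary}[Attainment]\label{cor:attain}
A state $\rho\succ0$ satisfies $\Esq(\rho)=\Esq^{(m)}(\rho)$ for some finite $m$
if and only if it is separable.
\end{corollary}

\begin{proof}
A separable state has $\Ecl=0$, so~\eqref{eq:finite} applies. If $\rho$ is
entangled, the attained minimum $\Esq^{(m)}(\rho)$ is positive by
Theorem~\ref{thm:LW}. Theorem~\ref{thm:strict} then gives
$\Esq(\rho)\le\Esq^{(m+1)}(\rho)<\Esq^{(m)}(\rho)$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:attain} and~\eqref{eq:finite} give $\Esq(\rho)<\Ecl(\rho)$.
Now apply Theorem~\ref{thm:criterion} and~\eqref{eq:order}.
\end{proof}

The rank assumption cannot simply be dropped, since all our quantities agree on
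pure states. We do not classify the singular states that have a finite optimal
extension. The next theorem gives a quantitative gap for one singular family.

On qubits $A,B_1,\dots,B_k$, consider the unit vector
\[
 \Psi_k=\frac1{\sqrt2}\,|1\rangle|0\cdots0\rangle
 +\frac1{\sqrt{2k}}\,|0\rangle
 \bigl(|10\cdots0\rangle+\dots+|0\cdots01\rangle\bigr),
\]
and let $\rho_k$ be its marginal on $AB_j$, which does not depend on $j$.

\begin{theorem}[Unbounded ratio]\label{thm:ratio}
For all sufficiently large $k$,
\[
 \Esq(\rho_k)\le\frac{\ln2}{k},\qquad
 \frac{\ln k}{100\,k}\le E_I(\rho_k)\le h\Bigl(\frac1{2k}\Bigr).
\]
In particular, $E_I$ is not monogamous: in the state $\Psi_k$,
\[
 \sum_{j=1}^kE_I(A:B_j)\ge\frac{\ln k}{100},
 \qquad\text{whereas}\qquad E_I(A:B_1\cdots B_k)=\ln2.
\]
\end{theorem}

\section{Strict decrease with the dimension}
\label{sec:strict}

\subsection{Entropy calculus}

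For a vector $\psi$ on $ABEF$ with $\omega=\psi_{ABE}$, define the operator
\[
 \Lambda=\ln\omega+\ln\omega_E-\ln\omega_{AE}-\ln\omega_{BE}
\]
on $ABE$. Then $\I(\psi)=\Tr\Lambda\omega$.

\begin{lemma}[Two expansions]\label{lem:calculus}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item The function $\psi\mapsto\I(\psi)$ is continuously differentiable on the
whole space $ABEF$. Its differential at $\psi$ is
$\xi\mapsto2\operatorname{Re}\langle\xi,\Lambda\psi\rangle$.
\item If $\sigma,\tau\succeq0$ and $\Pi$ is the projection onto $\supp\sigma$,
then, as $t\downarrow0$,
\[
 S(\sigma+t\tau)=S(\sigma)+t\ln(1/t)\Tr[(\1-\Pi)\tau]+O(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a subsystem $X$ and $\varepsilon>0$, the function
$\psi\mapsto S(\psi_X+\varepsilon\1)$ is smooth, with gradient
$-2(\ln(\psi_X+\varepsilon\1)+\1)\psi$. In a Schmidt basis of $\psi$ this vector
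has coefficients $-2s(\ln(s^2+\varepsilon)+1)$, where $s$ runs over the Schmidt
coefficients. As $\varepsilon\downarrow0$, the functions and their gradients
therefore converge uniformly on bounded sets. Hence $S(\psi_X)$ is $C^1$ with
gradient $-2(\ln\psi_X+\1)\psi$. Add the four terms of $\I$.

(ii) The positive eigenvalues of $\sigma$ move by $O(t)$. The remaining
eigenvalues of $\sigma+t\tau$ are $t\kappa_j+O(t^2)$, where the $\kappa_j$ are
the eigenvalues of the compression of $\tau$ to $\ker\sigma$. Each of them
contributes $\kappa_jt\ln(1/t)+O(t)$.
\end{proof}

\subsection{Balanced subspaces}

Call a subspace $\U\subseteq A\otimes F$, or its orthogonal projection $P$,
\emph{balanced} if $\Tr_AP=\gamma\1_F$ for a scalar $\gamma$. Necessarily
$\gamma=\dim\U/\dim F$. We use the same term with $B$ or $AB$ in place of $A$,
and with $E$ in place of $F$.

For any projection $P$ on $AF$, let $\N(P)$ be the unital $*$-algebra on $F$
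generated by the operators $\Tr_A(aP)$, where $a$ acts on $A$. Expanding $P$ in
matrix units of $A$ shows that an operator on $BF$ commutes with $P$ if and only
if it commutes with $\N(P)$. In particular, if projections $P$ on $AF$ and $Q$
on $BF$ commute, then so do $\N(P)$ and $\N(Q)$; compare~\cite{BV05}.

\begin{lemma}[Rescaling]\label{lem:balanced}
Let $\U\subseteq A\otimes F$ be balanced, let $y$ be an invertible operator on
$F$, and let $P$ be the projection onto $y\U$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $y\U$ is balanced, then $|y|=(y^*y)^{1/2}$ preserves $\U$.
\item In any case, there is an invertible $x\in\N(P)$ such that $xy\U$ is
balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $\U$, with $\Tr_A\Pi=\gamma\1$.

(i) Write $|y|=e^K$, and let $\Pi_s$ be the projection onto $e^{sK}\U$. Then
\[
 \frac{d}{ds}\Pi_s=(\1-\Pi_s)K\Pi_s+\Pi_sK(\1-\Pi_s),\qquad
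 \frac{d}{ds}\Tr(\Pi_sK)=2\|(\1-\Pi_s)K\Pi_s\|_2^2.
\]
The subspace $|y|\U$ differs from $y\U$ by a unitary on $F$, so it is balanced.
Thus $\Tr(\Pi_sK)=\gamma\Tr K$ at both $s=0$ and $s=1$. The nonnegative
derivative must vanish identically, and $K\U\subseteq\U$.

(ii) Decompose $F=\bigoplus_jF_j\otimes\mathbb C^{m_j}$ so that $\N(P)$ consists
of all operators $\bigoplus_jx_j\otimes\1$. Then $P=\bigoplus_jP_j\otimes\1$.
Fix $j$ and identify $F_j$ with one of its $m_j$ copies in $F$. The projection
onto this copy commutes with $P$. Put $G_1=y^{-1}F_j$ and
$G_2=y^{-1}F_j^\perp$. Then $\U$ is the algebraic direct sum of the subspaces
$\U_i=\U\cap(A\otimes G_i)$, and $\U_1=y^{-1}\ran P_j$.

Let $e_i$ and $\Pi^{(i)}$ be the orthogonal projections onto $G_i$ and $\U_i$.
Since $\Pi^{(i)}$ lies below both $\Pi$ and $e_i$,
\[
 \gamma\dim G_i=\Tr(\Pi e_i)
 =\dim\U_i+\Tr\bigl[(\Pi-\Pi^{(i)})(e_i-\Pi^{(i)})\bigr].
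\]
The last trace is nonnegative. Summing over $i=1,2$ and using
$\dim\U=\gamma\dim F$ shows that it vanishes. Hence $\Pi e_1=\Pi^{(1)}$ and
$\Tr_A\Pi^{(1)}=\gamma e_1$.

Let $x_j$ be $y^{-1}:F_j\to G_1$ followed by any unitary $G_1\to F_j$. Then
$x_j\ran P_j$ is balanced in $A\otimes F_j$, with the same constant $\gamma$ for
every $j$. Take $x=\bigoplus_jx_j\otimes\1$.
\end{proof}

For a vector $\psi$ on $ABEF$, we denote the support projections of
$\psi_{AE},\psi_{BE},\psi_{ABE}$ by $P,Q,R$, and those of
$\psi_{AF},\psi_{BF},\psi_{ABF}$ by $P',Q',R'$. One always has $R\preceq P$ and
$R\preceq Q$. The identity $PQ=R$ implies that $P$ and $Q$ commute.

\begin{proposition}[Determinant identity]\label{prop:det}
Suppose that $\psi_E\succ0$, $\psi_F\succ0$, $PQ=R$ and $P'Q'=R'$, and that $P$
and $Q$ are balanced. Then $\Tr\Lambda R=0$.
\end{proposition}

\begin{proof}
Let $\lambda(\sigma)$ be the mean of the logarithms of the nonzero eigenvalues
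of $\sigma$. For a vector $\xi$ on $ABEF$, put
\[
 \Theta(\xi)=\lambda(\xi_{ABF})+\lambda(\xi_F)-\lambda(\xi_{AF})-\lambda(\xi_{BF}).
\]
As in~\eqref{eq:dual}, replacing $F$ by $E$ does not change this number. Write
$\Tr_AP=\alpha\1$ and $\Tr_BQ=\beta\1$. From $R=PQ$ we get
\begin{equation}\label{eq:flat}
 \Tr_BR=\beta P,\qquad \Tr_AR=\alpha Q,\qquad \Tr_{AB}R=\alpha\beta\1.
\end{equation}
Consequently $\Tr\Lambda R=(\Tr R)\,\Theta(\psi)$, and we must show that
$\Theta(\psi)=0$.

\emph{A vector with flat marginals.}
Put $y=\psi_F^{1/2}$ and $\mu=y^{-1}\psi$. Then $\mu_{ABE}=R$ and $\mu_F=\1$.
By~\eqref{eq:flat},
\[
 \Theta(\mu)=\ln(\alpha\beta)-\ln\beta-\ln\alpha=0.
\]
Passing to complementary marginals, we see that each of
$\mu_{AF},\mu_{BF},\mu_{ABF}$ is a multiple of a projection. Their supports
$\U_A,\U_B,\U_{AB}$ are balanced because $\mu_F=\1$. The operator $y$ maps them
onto the ranges of $P',Q',R'$. Since $P'Q'=R'$, the subspace $\U_{AB}$ is the
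intersection of $\U_A\otimes B$ and $A\otimes\U_B$.

\emph{Restoring balance.}
By Lemma~\ref{lem:balanced}(ii), there are invertible $x\in\N(P')$ and
$z\in\N(Q')$ such that $x\ran P'$ and $z\ran Q'$ are balanced. The two algebras
commute, $x$ commutes with $Q'$, and $z$ commutes with $P'$. Hence $g=xzy$ maps
both $\U_A$ and $\U_B$ onto balanced subspaces. By
Lemma~\ref{lem:balanced}(i), $|g|$ preserves $\U_A$ and $\U_B$, and therefore
also $\U_{AB}$.

Thus $|g|$ commutes with the four marginals occurring in $\Theta(\mu)$. Their
supports are balanced, so replacing $\mu$ by $|g|\mu$ adds the same number
$2(\Tr\ln|g|)/\dim F$ to all four values of $\lambda$. Therefore
\begin{equation}\label{eq:theta}
 \Theta(xz\psi)=\Theta(g\mu)=\Theta(|g|\mu)=0.
\end{equation}

\emph{Removing $x$ and $z$.}
Suppose that $w$ acts on $F$ or on $BF$ and commutes with $\N(P')$. Then $x$
intertwines the restrictions of $w$ to $\ran P'$ and to the balanced subspace
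$x\ran P'$. Hence the normalized trace of $w$ on $\ran P'$ equals its normalized
trace on the whole space. The same holds with $A,B$ and $P',Q'$ interchanged.

If $\sigma\succeq0$ has support projection $\Pi$ and $v$ is invertible, taking
determinants on $\ran\Pi$ gives
$\lambda(v\sigma v^*)=\lambda(\sigma)+\lambda(\Pi v^*v\Pi)$. Apply this with
$v=xz$, and put $X=x^*x$ and $Z=z^*z$. For the marginals of $\psi$ on
$F,AF,BF,ABF$, the operators $\Pi v^*v\Pi$ are
\[
 XZ,\qquad (P'XP')Z,\qquad X(Q'ZQ'),\qquad (P'XP')(Q'ZQ').
\]
Each is a product of two commuting factors, so on its support its logarithm is
the sum of their logarithms. Put $a_0=\lambda(X)$, $a_1=\lambda(P'XP')$,
$b_0=\lambda(Z)$ and $b_1=\lambda(Q'ZQ')$. By the preceding statement about
normalized traces, the four values of $\lambda(\Pi v^*v\Pi)$ are
\[
 a_0+b_0,\qquad a_1+b_0,\qquad a_0+b_1,\qquad a_1+b_1.
\]
They cancel in $\Theta$. Thus $\Theta(\psi)=\Theta(xz\psi)$, which is zero
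by~\eqref{eq:theta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}

Assume that $\Esq^{(m+1)}(\rho)=\Esq^{(m)}(\rho)$. We show that this common
value is zero.

\emph{A minimizer with the most blocks.}
Consider the extensions $\omega$ attaining $\Esq^{(m)}(\rho)$, always with
$E=\supp\omega_E$. Choose one that splits as $\omega=\bigoplus_i\omega_i$ along
an orthogonal decomposition $E=\bigoplus_iE_i$ into as many nonzero summands as
possible. Let $\psi$ be a purification on $ABEF$ with $\psi_F\succ0$. By
assumption, $\omega$ is also optimal among extensions of dimension at most
$m+1$.

\emph{The supports commute.}
Take a vector $\phi$ on $ABE$, enlarge $F$ by a new basis vector $f$, and put
$\psi_t=\psi+\sqrt t\,\phi\otimes f$. Its marginal on $ABE$ is
$\omega+t\phi\phi^*$. Since $\omega_E\succ0$, Lemma~\ref{lem:calculus}(ii) gives
\begin{equation}\label{eq:gain}
 \I(\psi_t)=\I(\psi)+t\ln(1/t)\,\langle\phi,(\1+R-P-Q)\phi\rangle+O(t).
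\end{equation}
The marginal $\rho_t$ of $\psi_t$ on $AB$ is $\rho+O(t)$. Because $\rho\succ0$,
the operator $\rho^{1/2}\rho_t^{-1/2}$ is $\1+O(t)$. Applying it to $\psi_t$
restores the marginal $\rho$, and it changes $\I$ by only $O(t)$ by
Lemma~\ref{lem:calculus}(i).

Optimality now forces the logarithmic coefficient in~\eqref{eq:gain} to be
nonnegative for every $\phi$. Thus $(P-R)+(Q-R)\preceq\1$. Two projections whose
sum is at most $\1$ are orthogonal, so $PQ=R$. By~\eqref{eq:dual}, the same
argument applies with $E$ and $F$ interchanged. It then enlarges $E$ by one
dimension, which is allowed. Hence
\begin{equation}\label{eq:commute}
 PQ=R,\qquad P'Q'=R'.
\end{equation}

\emph{The multiplier.}
The map $\xi\mapsto\xi_{AB}$ is a submersion at $\psi$. Indeed, for $K$ acting
on $AB$, its differential sends $K\psi$ to $K\rho+\rho K^*$, and every Hermitian
operator has this form. By Lemma~\ref{lem:calculus}(i) and the Lagrange
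multiplier rule, $\Lambda\psi=H\psi$ for some Hermitian $H$ on $AB$.
Equivalently,
\begin{equation}\label{eq:kkt}
 \Lambda R=HR.
\end{equation}

Let $\pi$ be a pure product state on $AB$. For small $t>0$, the vector
$(\rho-t\pi)^{1/2}\rho^{-1/2}\psi$ has marginal $\rho-t\pi$. The function
$\I(\xi)-\langle\xi,H\xi\rangle$ is stationary at $\psi$, so the value of $\I$
at this vector is $\I(\psi)-t\Tr H\pi+o(t)$. Add the block $t\pi$ on one new
dimension of $E$. This restores the marginal $\rho$ and contributes nothing to
$\I$. Optimality gives
\begin{equation}\label{eq:witness}
 \Tr H\pi\le0\qquad\text{for every pure product state }\pi.
\end{equation}

The vector $\psi$ is the sum of minimal purifications of the $\omega_i$, with
mutually orthogonal purifying spaces. All marginals that contain exactly one of
$E,F$ are block diagonal. Therefore~\eqref{eq:commute} and~\eqref{eq:kkt} hold
for each block, with the same $H$. From now on, $\omega,E,\psi,\Lambda$ and the
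projections refer to one block, which we do not normalize. It remains to prove
that $\I(\omega)=0$.

\emph{A block cannot be split.}
Put $\ell=\ln\omega_{BE}-\ln\omega_E$ and $L=Q\ell Q$. We claim that
\begin{equation}\label{eq:irreducible}
 \text{every Hermitian operator on $E$ commuting with $Q$ and $L$ is scalar.}
\end{equation}
Otherwise a projection $e\ne0,\1$ on $E$ commutes with both. Put
$\omega'=e\omega e+(\1-e)\omega(\1-e)$. Then $\omega'_{AB}=\omega_{AB}$, the
operator $\omega'_{BE}$ is supported in $\ran Q$, and
\[
 \Tr\omega'_{BE}\ell=\Tr\omega'_{BE}L=\Tr\omega_{BE}L=-S(B|E)_\omega.
\]
Monotonicity of the relative entropy $D$ gives
\[
 0\le D(\omega'_{BE}\Vert\omega_{BE})-D(\omega'_E\Vert\omega_E)
 =S(B|E)_\omega-S(B|E)_{\omega'}.
\]
Also $S(B|AE)_{\omega'}\ge S(B|AE)_\omega$, since $\omega'$ is obtained by a
channel on $E$. As $\I=S(B|E)-S(B|AE)$, we get $\I(\omega')\le\I(\omega)$.
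Replacing the block by $\omega'$ yields a minimizer with one more block. This
contradiction proves~\eqref{eq:irreducible}.

\emph{The support of a block.}
Both $\ln\omega$ and $\ln\omega_{AE}$ have range in $\ran P$, so
$(\1-P)\Lambda=-(\1-P)\ell$. By~\eqref{eq:commute} and~\eqref{eq:kkt},
$(\1-P)(H+\ell)QP=0$. Multiplying on the left by $Q$ shows that the Hermitian
operator $QHQ+L$ preserves $\ran P$. Thus
\begin{equation}\label{eq:bracket}
 [\,QHQ+L,\ P\,]=0.
\end{equation}
We have $[QHQ,P]=Q[H,P]Q$. Moreover $\Tr_A[H,P]=0$, because $H$ acts on $AB$ and
$P$ acts on $AE$. The partial trace of~\eqref{eq:bracket} over $A$ is therefore
$[L,\Tr_AP]=0$. The operator $\Tr_AP$ also commutes with $Q$, so it is scalar
by~\eqref{eq:irreducible}. Hence $P$ is balanced. Interchanging $A$ and $B$
shows that $Q$ is balanced.

Next let $e$ be a central projection of $\N(P)$. It commutes with $P$, $Q$ and
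$H$. By~\eqref{eq:bracket}, the operator
\[
 eL(\1-e)=e(QHQ+L)(\1-e)
\]
commutes with $P$. It acts on $BE$, so it commutes with $\N(P)$ and in
particular with $e$. This forces $eL(\1-e)=0$. Thus $e$ commutes with $L$, and
$e\in\{0,\1\}$ by~\eqref{eq:irreducible}.

It follows that $E=E'\otimes E''$, where $\N(P)$ is the full matrix algebra of
$E'$. Then $P$ acts only on $AE'$ and $Q$ only on $BE''$. Since $R=PQ$,
\begin{equation}\label{eq:product}
 \Tr_ER=\nu_A\otimes\nu_B\qquad\text{for some }\nu_A,\nu_B\succeq0.
\end{equation}

\emph{Conclusion.}
Proposition~\ref{prop:det}, \eqref{eq:kkt} and~\eqref{eq:product} give
\[
 \Tr H(\nu_A\otimes\nu_B)=\Tr HR=\Tr\Lambda R=0.
\]
Every pure product state $\pi$ on $\supp\nu_A\otimes\supp\nu_B$ occurs with
positive weight in some decomposition of $\nu_A\otimes\nu_B$ into pure product
states. By~\eqref{eq:witness}, each such $\pi$ has $\Tr H\pi=0$. These states
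span all operators on $\supp\nu_A\otimes\supp\nu_B$, which is the support of
$\omega_{AB}$. Hence
\[
 \I(\omega)=\Tr\Lambda\omega=\Tr H\omega_{AB}=0.
\]
Summing over the blocks gives $\Esq^{(m)}(\rho)=0$. \qed

\section{From two-sided to classical extensions}
\label{sec:criterion}

\subsection{Measuring the middle of an approximate Markov chain}

The middle system of an exact quantum Markov chain has a measurement that makes
the two ends conditionally independent~\cite{HJPW04}. We need an approximate
version in which only one end has bounded dimension.

\begin{lemma}[Classical separator]\label{lem:separator}
For every $d\ge1$ and $\delta>0$ there is $\varepsilon>0$ with the following
property. If $\dim B=d$ and a state $\omega$ on $A'BB'$ satisfies
$I(A';B|B')\le\varepsilon$, then some measurement of $B'$, with outcome $X$ in a
finite set, satisfies $I(A';B|X)\le\delta$.
\end{lemma}

\begin{proof}
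Let $r$ be a large integer, and put $\eta=4^{-r}$ and $\varepsilon=\eta^2/4$.
Below, $o(1)$ denotes a bound that depends only on $d$ and $r$ and tends to zero
as $r\to\infty$. All distances between states are in trace norm.

\emph{An almost stationary sequence.}
Theorem~\ref{thm:FR} gives a channel $\mathcal R$ from $B'$ to $BB'$ with
$\|\mathcal R(\omega_{A'B'})-\omega\|_1\le\eta$. Put $B_0=B$ and apply
$\mathcal R$ repeatedly to $B'$, producing systems $B_1,B_2,\dots$. By
induction, the state of $A'B_jB'$ after $j$ steps is within $j\eta$ of $\omega$.
Therefore, for all $j$ and $n$,
\begin{equation}\label{eq:stationary}
 \text{the states of $A'B_j\cdots B_{j+n}$ and $A'B_0\cdots B_n$ are within $j\eta$.}
\end{equation}
Fix an informationally complete measurement $\{M_y\}$ on $B$ with $d^2$
outcomes. There are operators $K_y$ such that $\tau=\sum_y\Tr(M_y\tau)K_y$ for
every $\tau$. Measure each $B_j$ and call the outcome $Y_j$. Let $p_{j,N}$ be
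the empirical distribution of $Y_j,\dots,Y_{j+N-1}$.

\emph{Choosing a scale.}
Put $v(N)=\mathbb E\|p_{0,N}\|_2^2\in[0,1]$. Some $N\in\{1,2,4,\dots,2^{r-1}\}$
satisfies $v(N)-v(2N)\le1/r$. Since $p_{0,2N}=(p_{0,N}+p_{N,N})/2$, the
parallelogram law and~\eqref{eq:stationary} give
\[
 \tfrac14\,\mathbb E\|p_{0,N}-p_{N,N}\|_2^2
 \le v(N)-v(2N)+N\eta\le\frac1r+2^{-r}.
\]
In particular,
\begin{equation}\label{eq:windows}
 \mathbb E\|p_{0,N}-p_{N,N}\|_1=o(1).
\end{equation}

\emph{The measurement.}
Choose $U$ uniformly and independently from $\{1,\dots,N\}$, output $X=p_{U,N}$,
and forget $U$. This does not involve $B_0$, so it is a measurement of $B'$.

By~\eqref{eq:stationary} with $j=N-U$, the state of $(A',Y_0,X)$ is within
$N\eta$ of the state of $(A',Y_{N-U},p_{N,N})$. Given the whole sequence of
outcomes, $Y_{N-U}$ has law $p_{0,N}$ and is independent of $A'$. Replacing it
by a fresh sample from $p_{N,N}$ changes the state by $o(1)$,
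by~\eqref{eq:windows}. After this replacement, the first two systems are
independent given the third. Lemma~\ref{lem:AF}, applied to $S(Y_0|X)$ and
$S(Y_0|A'X)$, now gives $I(A';Y_0|X)=o(1)$.

Let $q_x$ be the probability of $X=x$, and let $\omega^x$ be the conditional
state. The reconstruction formula and Pinsker's inequality give
\begin{align*}
 \sum_xq_x\|\omega^x_{A'B}-\omega^x_{A'}\otimes\omega^x_B\|_1
 &\le\max_y\|K_y\|_1\sum_xq_x
 \|\omega^x_{A'Y_0}-\omega^x_{A'}\otimes\omega^x_{Y_0}\|_1\\
 &\le\max_y\|K_y\|_1\sqrt{2I(A';Y_0|X)}=o(1).
\end{align*}
Lemma~\ref{lem:AF}, applied to $S(B|A'X)$, yields $I(A';B|X)=o(1)$. Take $r$
large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

If $\Ecl(\rho)=\Esq(\rho)$, then $E_I(\rho)=\Esq(\rho)$ by~\eqref{eq:order}.

Conversely, suppose that $E_I(\rho)=\Esq(\rho)$. Fix $\delta>0$ and take
$\varepsilon\le\delta$ from Lemma~\ref{lem:separator}. Choose an extension for
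which the left side of~\eqref{eq:chain} is at most $2\Esq(\rho)+\varepsilon$.
The two terms on the right side are at least $0$ and $2\Esq(\rho)$,
respectively. Hence
\[
 I(A';B|B')\le\varepsilon,\qquad I(A;BB'|A')\le2\Esq(\rho)+\varepsilon.
\]
Measure $B'$ as in Lemma~\ref{lem:separator}. The outcome $X$ is a classical
extension of $\rho$, so
\begin{align*}
 2\Ecl(\rho)\le I(A;B|X)&\le I(A';B|X)+I(A;B|A'X)\\
 &\le\delta+I(A;BX|A')\\
 &\le\delta+I(A;BB'|A')\le2\Esq(\rho)+2\delta.
\end{align*}
Letting $\delta\downarrow0$ gives $\Ecl(\rho)=\Esq(\rho)$. \qed

\section{Behaviour near a product state}
\label{sec:ratio}

The states $\rho_k$ tend to a product state. We show that a term of order
$t\ln(1/t)$, with $t=1/(k+1)$, survives in $E_I$ although it is absent from
$\Esq$.

\subsection{Splitting one excitation}

For a qubit $V$ and $0\le s\le1$, define an isometry $J_s$ from $V$ to two
qubits by
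\[
 J_s|0\rangle=|00\rangle,\qquad
 J_s|1\rangle=\sqrt{1-s}\,|10\rangle+\sqrt s\,|01\rangle.
\]
Denote its second output by $V_s$; its first output is then $V_{1-s}$. For a
state on $VZ$, put $f_Z(s)=S(V_s|Z)$.

\begin{lemma}[Concavity]\label{lem:concave}
The function $f_Z$ is concave, $f_Z(0)=0$, and $|f_Z(1)|\le\ln2$. In particular,
$f_Z(s)/s$ is nonincreasing on $(0,1]$.
\end{lemma}

\begin{proof}
Only concavity needs proof. Split the excitation coherently among four qubits,
with squared amplitudes $s,u,u,1-s-2u$. Any group of these qubits with total
weight $w$ is, jointly with $Z$, an isometric image of $V_w$. Strong
subadditivity for the second and third qubits, conditioned on the first and on
$Z$, reads
\[
 2f_Z(s+u)\ge f_Z(s)+f_Z(s+2u).
\]
Since $f_Z$ is continuous, it is concave.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ratio}}

Both measures equal the entropy of entanglement on pure
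states~\cite{CW04,YHW08}. Across $A:B_1\cdots B_k$, this entropy is $\ln2$. The
monogamy inequality $\sum_j\Esq(A:B_j)\le\Esq(A:B_1\cdots B_k)$ of Koashi and
Winter~\cite{KW04} gives $\Esq(\rho_k)\le(\ln2)/k$. The trivial extension gives
$E_I(\rho_k)\le S(B_j)=h(1/(2k))$.

For the lower bound, put $t=1/(k+1)$. Then $\rho_k=J_t\tau J_t^*$, where $\tau$
is the diagonal qubit state with
$\langle1|\tau|1\rangle=(k+1)/(2k)\ge1/2$. Every extension of $\rho_k$ is
obtained by applying $J_t$ to an extension $\omega$ of $\tau$ on $VA'B'$. By
Lemma~\ref{lem:concave},
\[
 f_{A'}(1-t)\ge(1-t)f_{A'}(1)\ge f_{A'}(1)-t\ln2.
\]
Hence
\begin{equation}\label{eq:lower}
\begin{aligned}
 I(AA';BB')-I(A';B')&=f_{A'}(1-t)+f_{B'}(t)-f_{A'B'}(1)\\
 &\ge I(V;B'|A')+f_{B'}(t)-t\ln2.
\end{aligned}
\end{equation}
All error terms below are uniform in the extension as $k\to\infty$.

Suppose first that $I(V;B'|A')\ge\sqrt t$. Since $f_{B'}(t)\ge-t\ln2$, the right
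side of~\eqref{eq:lower} is at least $\sqrt t-2t\ln2$. This exceeds $t\ln(1/t)$
for small $t$.

Otherwise, Theorem~\ref{thm:LW} gives a separable state
$\sigma=\sum_iq_i\pi_i\otimes\sigma_i$ on $VB'$, with each $\pi_i$ pure, such
that $\|\omega_{VB'}-\sigma\|_1=O(t^{1/8})$. Put $p_i=\langle1|\pi_i|1\rangle$.
Then $\sum_iq_ip_i\ge1/2-o(1)$, and so $\sum_iq_ip_i^2\ge1/4-o(1)$.

Take $s=t^{1/10}$. On input $\pi_i$, the state of $V_s$ has determinant
$s(1-s)p_i^2$ and a diagonal entry $sp_i$. Its smaller eigenvalue therefore lies
between $s(1-s)p_i^2$ and $s$, and its entropy is at least
$s(1-s)p_i^2\ln(1/s)$. Concavity of conditional entropy in the state gives
\[
 S(V_s|B')_\sigma\ge\bigl(\tfrac14-o(1)\bigr)s\ln(1/s).
\]
By Lemma~\ref{lem:AF}, replacing $\sigma$ by $\omega_{VB'}$ changes the left
side by $O(t^{1/8}\ln(1/t))=o(s)$. Lemma~\ref{lem:concave} now yields
\[
 f_{B'}(t)\ge\frac ts\,f_{B'}(s)\ge\bigl(\tfrac1{40}-o(1)\bigr)t\ln(1/t).
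\]

In both cases the right side of~\eqref{eq:lower} is at least
$(\frac1{40}-o(1))\,t\ln(1/t)$. Thus
$E_I(\rho_k)\ge(\frac1{80}-o(1))\,t\ln(1/t)$, which is at least
$(\ln k)/(100k)$ for large $k$. \qed

\end{document}
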